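\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\pd{\partial}
\def\eps{\varepsilon}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[Hele-Shaw bubbles in power-law fluids]{Convexity and extinction of Hele-Shaw bubbles in power-law fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a convex bubble contracting in a Hele-Shaw cell filled with a power-law fluid stays convex and disappears at a single point. The square root of its arrival time is concave, which amounts to a differential Harnack inequality for this nonlocal flow. For centrally symmetric bubbles, we show that shear-thinning rules out slit-like extinction, in agreement with the formal analysis of McCue and King. The corresponding estimate fails for every shear-thickening power law.
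\end{abstract}

\maketitle

\section{Concavity of the reciprocal speed}\label{sec:speed}

We wish to describe how an air bubble disappears from an unbounded Hele-Shaw cell filled with a power-law fluid \cite{AJ,MK}. The pressure $u$ vanishes on the bubble $K_t\subset\R^2$ and is $p$-harmonic outside it, the boundary moves inwards with speed $|Du|^{p-1}$, and air is withdrawn at a constant rate. The fluid is shear-thinning if $p>2$, Newtonian if $p=2$ and shear-thickening if $1<p<2$.

When $p=2$, integration in time reduces the flow to an obstacle problem. No such reduction is available otherwise, and the description of extinction has rested on linearization and formal asymptotics. By these means, McCue and King \cite{MK} found that round bubbles are stable when $p>2$, and that bubbles generically degenerate into slits when $p<2$. Two questions about bubbles which are far from round remain. Can a convex bubble lose its convexity, break up, or collapse onto a segment? And does shear-thinning prevent slits from forming? We answer the first for all convex bubbles (Theorems \ref{thm:flow} and \ref{thm:point}) and the second for the centrally symmetric ones (Theorem \ref{thm:aspect}). Both answers rely on the fact, proved in this section, that the reciprocal of the speed is concave under Minkowski addition.

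Fix $p\in(1,\infty)$ and set
\[
b:=p-1,\qquad \gamma:=1-\frac1b,\qquad J[u]:=|Du|^{p-2}Du .
\]
Let $G(x):=|x|^\gamma/\gamma$ if $p\ne2$ and $G(x):=\log|x|$ if $p=2$. A \emph{pressure} for a compact set $E\subset\R^2$ is a non-negative continuous function $u\in W^{1,p}_{\mathrm{loc}}(\R^2)$ which satisfies
\[
u=0\ \text{ on } E,\qquad \Delta_pu:=\dvg J[u]=0\ \text{ in }\R^2\setminus E,
\]
and
\begin{equation}\label{eq:infinity}
J[u](x)=\frac{x}{|x|^2}+o\big(|x|^{-1}\big)\quad\text{as } |x|\to\infty .
\end{equation}
Such a function is $p$-subharmonic, and its \emph{flux measure} $\omega:=\Delta_pu$ is a non-negative measure on $\pd E$ of mass $2\pi$. Along smooth pieces of $\pd E$, its density with respect to arc length is $|Du|^b$.

We take the following facts from the theory of capacitary functions. Every compact convex set $K$ with more than one point has a pressure $u_K$. Outside $K$, it is positive and real analytic and has no critical points. For $0<s<c_K:=\sup u_K$, the sets
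\[
K^s:=\{u_K\le s\}
\]
are compact and convex, and their boundaries have positive curvature. See \cite{Lewis} for convex rings, \cite{AGHLV,CS} for $p<2$, \cite{ALSV} for $p\ge2$, and \cite{Korevaar} for positivity of the curvature. We write $\omega_K$ for the flux measure of $u_K$. Integrating \eqref{eq:infinity} shows that $w=u_K$ satisfies, as $|x|\to\infty$,
\begin{equation}\label{eq:asymptotics}
\frac{w}{G}\to1\ \text{ if }p\ge2,\qquad\quad \frac{c-w}{|G|}\to1\ \text{ if }p<2,
\end{equation}
with $c=c_K$.

\begin{lemma}\label{lem:comparison}
Let $w\ge0$ be continuous on $\R^2$ and $p$-superharmonic outside $K$. If $w$ satisfies \eqref{eq:asymptotics} for some constant $c$, then $u_K\le w$.
\end{lemma}

\begin{proof}
If $p\ge2$, compare $u_K$ with $(1+\eps)w$ on large discs. If $p<2$, the same argument gives $u_K/c_K\le w/c$, that is, $(c-w)/c\le(c_K-u_K)/c_K$. Dividing by $|G|$ and letting $|x|\to\infty$, we find $c\ge c_K$, and the claim follows.
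\end{proof}

In particular, $u_K$ is unique, it decreases when $K$ increases, it is equivariant under rigid motions, and
\[
u_{\lambda K}(\lambda x)=\lambda^\gamma u_K(x),\qquad u_{K^s}=(u_K-s)_+ .
\]
It also depends continuously on $K$. More precisely, if convex sets $K_j$ converge in the Hausdorff distance to a convex body or a segment $K$, then
\begin{equation}\label{eq:continuity}
K_j^s\to K^s\ \text{ for }0<s<c_K,\qquad \omega_{K_j}\to\omega_K\ \text{ weakly}.
\end{equation}
Indeed, for every $\eps>0$ the sets $K_j$ eventually lie in $K^\eps$, and they contain similar copies of $K$ which converge to $K$. This gives the first assertion and the locally uniform convergence of $u_{K_j}$. The gradients then converge locally uniformly away from $\pd K$ and are bounded in $L^p_{\mathrm{loc}}$ by Caccioppoli's inequality. So $J[u_{K_j}]\to J[u_K]$ in $L^1_{\mathrm{loc}}$.

Next we express the speed as a function of the normal $\nu=(\cos\theta,\sin\theta)$. Let $H(\theta,s)$ be smooth, with $H_s>0$ and $r:=H+H_{\theta\theta}>0$, and let $w$ be the function whose sublevel sets $\{w\le s\}$ have support functions $H(\cdot,s)$. At the point $x(\theta,s):=H\nu+H_\theta\nu^\perp$, we have $Dw=\nu/H_s$ and $\pd_\nu=H_s^{-1}(\pd_s-r^{-1}H_{s\theta}\pd_\theta)$, and the level curve has curvature $1/r$. Hence
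\begin{equation}\label{eq:pLaplace}
\Delta_pw=-\frac{b}{H_s^{p+1}}\left(H_{ss}-\frac{H_{s\theta}^2+H_s^2/b}{r}\right).
\end{equation}
From now on, $H(\cdot,s)$ is the support function of $K^s$ and $h_K$ is that of $K$. Then
\begin{equation}\label{eq:H}
H_{ss}=\frac{H_{s\theta}^2+H_s^2/b}{r}>0 ,
\end{equation}
so we may define
\[
\ell_K(\theta):=\lim_{s\downarrow0}H_s(\theta,s)=\inf_{s>0}\frac{H(\theta,s)-h_K(\theta)}{s}
\]
and the \emph{speed} $V_K:=\ell_K^{-b}\in(0,\infty]$. For smooth, strictly convex $K$, this is $|Du_K|^b$ at the boundary point with normal $\nu$. The speed is equivariant under rigid motions and satisfies $V_{\lambda K}=V_K/\lambda$. For a disc of radius $\rho$, it equals $1/\rho$.

\begin{theorem}\label{thm:speed}
Let $K_1$ and $K_2$ be convex bodies. The speed has the following properties.
\begin{itemize}
\item[(i)] Monotonicity: if $K_1\subset K_2$ and $h_{K_1}(\theta)=h_{K_2}(\theta)$, then
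\[
V_{K_1}(\theta)\ge V_{K_2}(\theta).
\]
\item[(ii)] Inverse-concavity:
\[
\frac1{V_{K_1+K_2}}\ge\frac1{V_{K_1}}+\frac1{V_{K_2}} .
\]
\end{itemize}
\end{theorem}

\begin{proof}
The first claim holds because $K_1^s\subset K_2^s$.

For the second, take $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2=1$, and set $A_i:=K_i/\lambda_i$. If $p<2$, choose the weights so that the numbers $c_{A_i}=\lambda_i^{-\gamma}c_{K_i}$ agree. If $p\ge2$, leave them free. Let $w$ be the function which vanishes on $K_1+K_2$ and has sublevel sets $\lambda_1A_1^s+\lambda_2A_2^s$. It satisfies \eqref{eq:asymptotics}, since $u_{A_1}$ and $u_{A_2}$ do so with the same $c$. The function $(X,r)\mapsto|X|^2/r$ is convex, so \eqref{eq:pLaplace} and \eqref{eq:H} give $\Delta_pw\le0$ outside $K_1+K_2$. By Lemma \ref{lem:comparison},
\begin{equation}\label{eq:inclusion}
\lambda_1A_1^s+\lambda_2A_2^s\subset(\lambda_1A_1+\lambda_2A_2)^s
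\end{equation}
for small $s$. Write $m_i:=1/V_{K_i}(\theta)$. Letting $s\downarrow0$, we obtain
\[
\ell_{K_1+K_2}(\theta)\ge\lambda_1\Big(\frac{m_1}{\lambda_1}\Big)^{1/b}+\lambda_2\Big(\frac{m_2}{\lambda_2}\Big)^{1/b}.
\]
If $b\le1$, the right hand side is at least $(m_1+m_2)^{1/b}$ by Jensen's inequality. If $b>1$, its supremum over the weights is $(m_1+m_2)^{1/b}$.
\end{proof}

\begin{remark}
Adding level sets as in \eqref{eq:inclusion} is the method by which Borell \cite{Borell} and Colesanti--Salani \cite{CS} proved Brunn--Minkowski inequalities for capacities; see also \cite{AGHLV,ALSV,LS}. Those inequalities come from the behaviour of the level sets at infinity. Here we use their behaviour at the boundary.
\end{remark}

On a flat side, $V_K$ records only the slowest point. The next lemma shows that it accounts for all of the flux when the radius of curvature is bounded.

\begin{lemma}\label{lem:flux}
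Let $K$ be a convex body for which $r_K:=h_K+h_K''$ and $V_K$ belong to $L^\infty$. Then $\int_0^{2\pi}V_Kr_K\,d\theta=2\pi$.
\end{lemma}

\begin{proof}
Place the origin in the interior of $K$, and let $K_\pm$ be the rotations of $K$ by $\pm\delta$. Then $\frac12(K_++K_-)\subset\Lambda K$, where $\Lambda=1+C\delta^2$. By \eqref{eq:inclusion} and scaling,
\[
H(\theta+\delta,s)+H(\theta-\delta,s)\le2\Lambda H(\theta,\Lambda^{-\gamma}s).
\]
Letting $\delta\to0$ gives $H_{\theta\theta}\le2C(H+|\gamma|sH_s)$. Thus $r(\cdot,s)$ stays bounded as $s\downarrow0$, and so converges weak-$*$ to $r_K$. Meanwhile $H_s^{-b}$ increases to $V_K$, and so converges in $L^1$. The claim follows because $\int H_s^{-b}r\,d\theta$ is the flux through $\pd K^s$, which is $2\pi$.
\end{proof}

\section{Convex bubbles}

By a \emph{weak solution} we mean a decreasing family of compact sets $E_t$, with $E_t=\bigcap_{s<t}E_s$ for $t>0$, which admit pressures whose flux measures $\omega_t$ are measurable in $t$ and satisfy
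\begin{equation}\label{eq:weak}
|B\cap(E_s\setminus E_t)|=\int_s^t\omega_\tau(B)\,d\tau
\end{equation}
for all $s<t$ and all Borel sets $B$. Classical solutions are weak solutions. The sets are not required to be convex or connected, so the definition allows a bubble to break up. Note that $|E_t|=|E_0|-2\pi t$.

\begin{theorem}\label{thm:flow}
Let $K_0\subset\R^2$ be a convex body and set $T:=|K_0|/2\pi$. There is a weak solution $\{K_t\}_{t\in[0,T)}$ consisting of convex bodies whose support function $h(\theta,t)$ is continuous, strictly decreasing in $t$ and concave in $\sqrt t$. Any weak solution $\{E_t\}$ with $E_0=K_0$ satisfies $K_t\subset E_t$ and $|E_t\setminus K_t|=0$.
\end{theorem}

\begin{proof}
\emph{Step 1: A flow of polygons.} Given $N\ge5$, set $\delta:=2\pi/N$ and $\theta_j:=j\delta$, with indices taken modulo $N$. Let $\mathcal P\subset\R^N$ be the open convex cone on which
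\[
L_j(h):=\frac{h_{j+1}+h_{j-1}-2h_j\cos\delta}{\sin\delta}>0\quad\text{for all }j .
\]
Each $h\in\mathcal P$ is the vector of support numbers of a polygon $P(h)$ with normals $\nu_j:=\nu(\theta_j)$ and side lengths $L_j(h)$. Addition in $\mathcal P$ corresponds to Minkowski addition. Consider the system
\begin{equation}\label{eq:ODE}
h_j'=-F_j(h),\qquad F_j(h):=V_{P(h)}(\theta_j)+\frac1{N^2L_j(h)} .
\end{equation}
Comparison with an inscribed disc touching the $j$-th side shows that $F_j$ is finite. Theorem \ref{thm:speed} shows that $1/F_j$ is concave, being a harmonic sum of positive concave functions. In particular, $F_j$ is locally Lipschitz. It also shows that $F_j(g)\ge F_j(h)$ whenever $g\le h$ and $g_j=h_j$. Consequently, \eqref{eq:ODE} has a comparison principle: if $h$ is a solution, $g'\le-F(g)$ and $g(0)\le h(0)$, then $g\le h$. To see this, note that $g$ cannot touch $h+\eps e^{Ct}(1,\dots,1)$ from below when $C$ is large and $\eps$ is small.

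We claim that the solution exists until the area vanishes. If not, the polygons converge at the final time $t_1$ to a polygon with non-empty interior, and $L_j\to0$ for some $j$. Let $i<j<k$ be the nearest indices whose sides survive. Then $\nu_j=\alpha\nu_i+\beta\nu_k$ with $\alpha,\beta>0$, and $\alpha h_i+\beta h_k-h_j$ is positive before $t_1$ and tends to zero. But its derivative $F_j-\alpha F_i-\beta F_k$ tends to $+\infty$, because $F_j\to\infty$ while inscribed discs bound $F_i$ and $F_k$. This is impossible.

By odd reflection, $u=u_{P(h)}$ is $C^1$ up to the interior of each side. The definition of $\ell$ gives $V_{P(h)}(\theta_j)\le|Du|^b$ along the $j$-th side. Hence, for bounded continuous $\zeta\ge0$,
\begin{equation}\label{eq:upper}
-\frac{d}{dt}\int_{P(h)}\zeta\le\int\zeta\,d\omega_{P(h)}+\frac{\sup\zeta}{N} .
\end{equation}

\emph{Step 2: Concavity.} Let $\sigma_0,\sigma_1\ge0$ be such that $\sigma_0^2$ and $\sigma_1^2$ lie in the interval of existence. Given $\lambda\in(0,1)$, set $\sigma:=(1-\lambda)\sigma_0+\lambda\sigma_1$ and
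\[
g(t):=(1-\lambda)h(\sigma_0^2t)+\lambda h(\sigma_1^2t),\qquad t\in[0,1].
\]
Writing $F^i:=F_j(h(\sigma_i^2t))$, the Cauchy--Schwarz inequality and the concavity of $1/F_j$ give
\[
-g_j'=(1-\lambda)\sigma_0^2F^0+\lambda\sigma_1^2F^1
\ge\frac{\sigma^2}{(1-\lambda)/F^0+\lambda/F^1}\ge\sigma^2F_j(g).
\]
Since $g(0)=h(0)$, comparison yields $g(1)\le h(\sigma^2)$. So each $h_j$ is concave in $\sqrt t$. Being also decreasing and bounded, it is Lipschitz in $\sqrt t$ away from the final time, uniformly in $N$.

\emph{Step 3: Passage to the limit.} Suppose first that $K_0$ is smooth and positively curved, with the origin in its interior. Solve \eqref{eq:ODE} with $h_j(0)=h_{K_0}(\theta_j)$. By \eqref{eq:upper} and Step 2, along a subsequence $N\to\infty$ the polygons converge, locally uniformly on $[0,T)$, to convex bodies $K_t$ whose support function is concave in $\sqrt t$. By \eqref{eq:continuity} and \eqref{eq:upper},
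\begin{equation}\label{eq:upperlimit}
\int_{K_s\setminus K_t}\zeta\le\int_s^t\!\!\int\zeta\,d\omega_{K_\tau}\,d\tau\quad\text{for continuous }\zeta\ge0 .
\end{equation}
The speed $V_K(\theta)$ is lower semicontinuous in $(K,\theta)$, by \eqref{eq:continuity} and the formula for $\ell_K$ as an infimum. So Fatou's lemma gives
\begin{equation}\label{eq:lower}
h(\theta,s)-h(\theta,t)\ge\int_s^tV_{K_\tau}(\theta)\,d\tau .
\end{equation}

We also need a bound for the radius of curvature. Cyclic shifts preserve \eqref{eq:ODE} and $F_j$ is convex, so $g_j:=\frac12(h_{j+1}+h_{j-1})$ satisfies $g'\le-F(g)$. Initially $g\le\Lambda h$ with $\Lambda=1+C\delta^2$, and $\Lambda h(t/\Lambda^2)$ is a solution. By comparison and Step 2,
\[
h_{j+1}(t)+h_{j-1}(t)\le2\Lambda h_j(t/\Lambda^2)\le2h_j(t)+C'\delta^2
\]
on compact subsets of $[0,T)$. In the limit, $r_{K_t}$ is bounded on such subsets.

Now divide the identity
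\[
|K_s|-|K_t|=\frac12\int_0^{2\pi}\big(h(\theta,s)-h(\theta,t)\big)\big(r_{K_s}+r_{K_t}\big)\,d\theta
\]
by $t-s$ and let $s\to t$. For almost every $t$, \eqref{eq:lower} gives $V_{K_t}\le-\pd_th\le C$ almost everywhere, so Lemma \ref{lem:flux} applies and
\[
-\frac d{dt}|K_t|=-\int_0^{2\pi}\pd_th\;r_{K_t}\,d\theta\ge\int_0^{2\pi}V_{K_t}r_{K_t}\,d\theta=2\pi .
\]
Thus the two measures compared in \eqref{eq:upperlimit} have the same mass, and therefore coincide. This is \eqref{eq:weak}.

Comparison with a circumscribed square shows that $V_K\ge c/\diam K$, where $c=c(p)>0$. So \eqref{eq:lower} implies $-\pd_th\ge c/\diam K_0$. This bound, the concavity in $\sqrt t$ and, by \eqref{eq:continuity}, equation \eqref{eq:weak} all survive when an arbitrary convex body is approximated by smooth, positively curved ones. Existence is proved.

\emph{Step 4: Uniqueness.} Let $E$ be a compact set with a pressure $u$ and flux measure $\omega$, and let $K$ be a convex body with pressure $v$. We first show that
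\begin{equation}\label{eq:Kato}
\omega(\inte K)\le\omega_K(\R^2\setminus E).
\end{equation}
Take $0\le\varphi\in C_c^\infty(\inte K)$ and test $\omega-\omega_K=\dvg(J[u]-J[v])$ with
\[
\eta_\eps:=\min\big\{1,\ \eps^{-1}(u-v+\eps\varphi)_+\big\}.
\]
By \eqref{eq:infinity}, cutting off $\eta_\eps$ on large discs contributes nothing in the limit. We have $(J[u]-J[v])\cdot(Du-Dv)\ge0$. Moreover, $v$ vanishes on the support of $\varphi$, and $Du=0$ almost everywhere on $\{u=0\}$. Hence
\[
\int\eta_\eps\,d\omega-\int\eta_\eps\,d\omega_K\le\int_{\{0<u<\eps\}}|Du|^b|D\varphi|\to0\quad\text{as }\eps\to0 .
\]
Now $\eta_\eps\ge\min\{1,\varphi\}$ everywhere, and $\eta_\eps=0$ on $E\cap\pd K$. Letting $\min\{1,\varphi\}$ increase to the indicator function of $\inte K$ proves \eqref{eq:Kato}.

Set $f(t):=|K_t\setminus E_t|$. Since $K_t\subset\inte K_\tau$ for $\tau<t$, \eqref{eq:weak} and \eqref{eq:Kato} give
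\begin{align*}
f(t)-f(s)&=|K_t\cap(E_s\setminus E_t)|-|(K_s\setminus K_t)\setminus E_s|\\
&=\int_s^t\big(\omega_\tau(K_t)-\omega_{K_\tau}(\R^2\setminus E_s)\big)\,d\tau
\le\int_s^t\omega_{K_\tau}(E_s\setminus E_\tau)\,d\tau .
\end{align*}
Sum this over the intervals of a dyadic partition of $[0,t]$ and refine the partition. The sets $E_s\setminus E_\tau$ decrease to the empty set as $s\uparrow\tau$, so dominated convergence yields $f(t)\le f(0)=0$. As $E_t$ is closed, it contains $K_t$. Finally, the two sets have the same area.
\end{proof}

The concavity in Theorem \ref{thm:flow} is a differential Harnack inequality. It has the same form as Hamilton's inequality for curve shortening flow \cite{Hamilton}, whatever the value of $p$.

\begin{corollary}\label{cor:Harnack}
The square root of the arrival time $x\mapsto\sup\{t:x\in K_t\}$ is concave on $K_0$. Wherever the solution is smooth and has positive curvature $\kappa$, its speed $V$ satisfies
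\[
\pd_tV-\frac{|\nabla V|^2}{\kappa}+\frac{V}{2t}\ge0 ,
\]
where $\pd_t$ is taken along normal trajectories and $\nabla$ along $\pd K_t$.
\end{corollary}

\begin{proof}
Concavity of $h$ in $\sqrt t$ means that $(1-\lambda)K_{\sigma_0^2}+\lambda K_{\sigma_1^2}\subset K_{\sigma^2}$, in the notation of Step 2. This is the first claim. It also means that $\sqrt t\,V$ is non-decreasing at fixed $\theta$, and the time derivative of $V$ at fixed $\theta$ is $\pd_tV-|\nabla V|^2/\kappa$.
\end{proof}

\begin{remark}
For flows by functions of the curvature, Andrews \cite{Andrews} derived Harnack inequalities from inverse-concavity of the speed. Bourni and Langford \cite{BL} obtained them from power concavity of the arrival time, which they proved by a two-point maximum principle. Step 2 applies these ideas to a nonlocal speed. Step 4 is a version of the $L^1$-contraction argument for degenerate parabolic equations (cf.\ \cite{Carrillo}). A viscosity theory for related nonlocal flows is developed in \cite{CL}.
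\end{remark}

\section{Thin bubbles}

A thin bubble receives nearly the same flux as a segment, so we begin with $I:=[-1,1]\times\{0\}$. By odd reflection and Hopf's lemma, $u_I$ extends analytically across the interior of $I$ from either side, with non-zero gradient. There, $\omega_I$ has the even, analytic density $v:=2|Du_I|^b$. The finite part
\[
Q_p:=\lim_{\eps\downarrow0}\int\re\frac1{(x_1+i\eps)^2}\,d\omega_I
\]
therefore exists. Its sign decides whether a thin bubble becomes thinner.

\begin{proposition}\label{prop:segment}
Along each level curve of $u_I$, the function $|Du_I|$ is non-increasing in $\theta\in[0,\pi/2]$. Moreover, $\sgn Q_p=\sgn(p-2)$.
\end{proposition}

\begin{proof}
We first show that $\ell_I(\theta)=0$ for $|\theta|<\pi/2$. Suppose instead that $\ell:=\ell_I(\theta_1)>0$ for some such angle. For small $s$, the set $I^s$ lies within $Cs$ of $I$, since $H_s$ increases with $s$. So, for $\theta$ in a small interval $\Theta$ about $\theta_1$, the point $x(\theta,s)$ lies within $Cs$ of the tip $e_1=(1,0)$. It follows that $\int_\Theta r\,d\theta\le Cs$. After shrinking $\Theta$, we also have
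\[
sH_s(\theta,s)\ge H(\theta,s)-h_I(\theta)\ge\big(x(\theta_1,s)-e_1\big)\cdot\nu(\theta)\ge\frac{\ell s}2
\]
on $\Theta$. Then \eqref{eq:H} and the Cauchy--Schwarz inequality give $\int_\Theta H_{ss}\,d\theta\ge c/s$. This is not integrable at $s=0$, contradicting $H_s>0$.

Next we pass to the hodograph plane. Let $U(\theta,\sigma)$ be the level $s$ at which $H_s(\theta,s)=e^{-\sigma}$ if $e^{-\sigma}>\ell_I(\theta)$, and let $U(\theta,\sigma):=0$ otherwise. Since $H_{ss}>0$, the function $U$ is continuous, and it is smooth with $U_\sigma<0$ where it is positive. It is $\pi$-periodic in $\theta$ and, by the previous paragraph, positive for $|\theta|<\pi/2$. If $\psi$ is a local stream function for $J[u_I]$, then
\[
dx=e^{-\sigma}\nu\,dU+e^{-b\sigma}\nu^\perp d\psi .
\]
This form is closed, so $\psi_\sigma=e^{(p-2)\sigma}U_\theta$ and $b\psi_\theta=-e^{(p-2)\sigma}U_\sigma$. Hence
\[
U_{\sigma\sigma}+(p-2)U_\sigma+bU_{\theta\theta}=0\quad\text{in }\{U>0\}.
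\]
As $\sigma\to+\infty$, we have $U\to0$ uniformly. As $\sigma\to-\infty$, \eqref{eq:infinity} and \eqref{eq:asymptotics} show that $U(\theta,\sigma)/U(\theta',\sigma)\to1$ uniformly in $\theta$ and $\theta'$.

Fix $\theta_0\in(0,\pi/2)$. In the strip $\theta_0<\theta<\theta_0+\pi/2$, the reflection $\tilde U(\theta,\sigma):=U(2\theta_0-\theta,\sigma)$ is a positive solution of the same equation. It agrees with $U$ on both edges. Applying the maximum principle to $(1+\eps)\tilde U+\eps-U$ on the part of the strip where $U>0$, we find that $U\le\tilde U$. So $U_\theta(\theta_0,\cdot)\le0$. Along a level curve, $\sigma=\log|Du_I|$ therefore satisfies $d\sigma/d\theta=-U_\theta/U_\sigma\le0$. This is the first claim.

Now write $z:=x_1+ix_2$ and $q:=|Du_I|$, let $dl$ denote arc length, and set
\[
Q(s):=\int_{\pd I^s}\re(z^{-2})\,q^b\,dl .
\]
The divergence theorem, the Cauchy--Riemann equations and an integration by parts give
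\begin{align*}
Q'(s)&=\int_{\pd I^s}q^{p-2}\,\pd_\nu\re(z^{-2})\,dl\\
&=\oint_{\pd I^s}q^{p-2}\,d\im(z^{-2})
=\oint_{\pd I^s}\frac{2x_1x_2}{|x|^4}\,d\big(q^{p-2}\big).
\end{align*}
The four quadrants contribute equally, so the first claim shows that $(p-2)Q'\le0$, with $Q'=0$ if $p=2$. If $p\ne2$, the inequality is strict for small $s$, since $q$ tends to infinity at $\theta=0$ and stays bounded at $\theta=\pi/2$. Since $Q(s)\to0$ as $s\uparrow c_I$, we conclude that $Q(0+)$ has the sign of $p-2$.

It remains to check that $Q(0+)=Q_p$. Let $\chi(x_1)$ be a smooth cut-off function supported in $(-\frac12,\frac12)$ and equal to one near zero. The terms weighted by $1-\chi$ have the same limit, by \eqref{eq:continuity}. Over the support of $\chi$, the upper half of $\pd I^s$ is a graph $z_s(x_1)$ which converges smoothly to the axis, and the flux $g_s$ per unit of $x_1$ converges smoothly to $v/2$. Integrating by parts twice, we obtain
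\[
\re\int\frac{\chi g_s}{z_s^2}\,dx_1
=-\re\int\Big(\frac1{z_s'}\Big(\frac{\chi g_s}{z_s'}\Big)'\Big)'\log z_s\,dx_1
\to-\frac12\int(\chi v)''\log|x_1|\,dx_1 .
\]
The lower half contributes the same amount. The same computation with $x_1+i\eps$ in place of $z_s$ shows that their sum is the part of $Q_p$ weighted by $\chi$.
\end{proof}

\begin{theorem}\label{thm:point}
For every $p\in(1,\infty)$ and every convex body $K_0$, the bubble $K_t$ converges to a single point as $t\to T$.
\end{theorem}

\begin{proof}
The limit $\bigcap_{t<T}K_t$ is convex and has zero area. If it is not a point, we may assume after a similarity that it is $I$. By \eqref{eq:weak} and \eqref{eq:continuity},
\[
\frac{1_{K_t}\,dx}{T-t}=\frac1{T-t}\int_t^T\omega_{K_\tau}\,d\tau\to\omega_I .
\]
The length of the vertical section of $K_t$ is a concave function of $x_1\in(-1,1)$. So $v$ is concave and, being even, is largest at the origin. On the other hand, letting $s\downarrow0$ in the first claim of Proposition \ref{prop:segment} shows that $v$ is smallest at the origin. Thus $v$ is constant, and $u_I$ has the Cauchy data of a linear function on the upper side of $I$. By analyticity, $u_I$ is linear just above $I$. But its level curves have positive curvature.
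\end{proof}

We turn to the shape of the bubble. If $K_0=-K_0$, then $K_t=-K_t$ by uniqueness. Let $R(t)$ be the circumradius of $K_t$ and set
\[
a(t):=\frac{|K_t|}{R(t)^2} .
\]
Up to universal factors, this is the ratio of the width of $K_t$ to its diameter. Slit-like extinction means that $a(t)\to0$.

\begin{theorem}\label{thm:aspect}
If $p>2$, there are constants $c,\beta>0$, depending only on $p$, such that every centrally symmetric convex bubble satisfies
\[
a(t)\ge c\min\Big\{1,\ a(0)\Big(\frac T{T-t}\Big)^{\beta}\Big\}\quad\text{for all }t\in[0,T).
\]

If $1<p<2$, not even the bound $a(t)\ge c\,a(0)$ holds: for elliptical initial bubbles, $\inf_ta(t)/a(0)\to0$ as $a(0)\to0$.
\end{theorem}

\begin{proof}
Let $p\ne2$. We follow a thin bubble until its length has decreased by a fixed factor $\lambda\in(0,1)$, to be chosen. Suppose that $a(0)\le\eta$, where $\eta$ will depend on $\lambda$ and $p$. After scaling and rotating, $R(0)=1$ and $e_1\in K_0$, and hence $K_0\subset\{|x_2|\le\eta\}$. Set
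\[
L(t):=\max_{K_t}x_1,\qquad A(t):=|K_t|,\qquad\alpha(t):=\frac{A(t)}{L(t)^2} .
\]
By Theorem \ref{thm:point}, there is a time $t_1$ at which $L=\lambda$. For $\eta\le\lambda$, we have $\alpha(0)=a(0)$ and $\alpha/2\le a\le\alpha$ on $[0,t_1]$.

Consider
\[
D_\eps(t):=-\int_{K_t}\re\frac1{(x_1+i\eps)^2}\,dx .
\]
Let $y(x_1)$ be the length of the vertical section of $K_t$. It is even, concave on $[-L,L]$ and zero elsewhere, so $y(0)L\le A\le2y(0)L$. Integration by parts gives
\[
D_\eps=2\int_{(0,L]}\frac{x_1}{x_1^2+\eps^2}\,d(-y).
\]
The measure $d(-y)$ has mass $y(0)$ on $(0,L]$ and, by concavity, at least half of it lies in $[L/2,L]$. Therefore
\begin{equation}\label{eq:Dbounds}
\frac\alpha8\le D_\eps\le\frac L\eps\,\alpha\quad\text{for }0<\eps\le L .
\end{equation}

Choose $\eps_0=\eps_0(p)\in(0,1)$ so that the integral defining $Q_p$ is within $|Q_p|/2$ of its limit when $\eps\le\eps_0$. By \eqref{eq:weak} and scaling,
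\[
D_\eps'(t)=\frac1{L^2}\int\re\frac1{(x_1+i\eps/L)^2}\,d\omega_{K_t/L} .
\]
For $t\le t_1$, the body $K_t/L$ is within $\eta/\lambda$ of $I$. So, if $\eta$ is small enough, \eqref{eq:continuity} and Proposition \ref{prop:segment} yield
\begin{equation}\label{eq:Dmonotone}
\sgn(p-2)\,D_\eps'\ge\frac{|Q_p|}{4L^2}=\frac{|Q_p|}{8\pi}\,\alpha\,\frac d{dt}\log\frac1A
\end{equation}
whenever $t\le t_1$ and $\eps_0\lambda\le\eps\le\eps_0L(t)$.

Suppose now that $p>2$. Given $t\le t_1$, take $\eps=\eps_0L(t)$. Then $D_\eps$ increases on $[0,t]$, and \eqref{eq:Dbounds} gives
\[
\alpha(t)\ge\eps_0D_\eps(t)\ge\eps_0D_\eps(0)\ge\frac{\eps_0}8\,\alpha(0).
\]
Inserting this in \eqref{eq:Dmonotone} with $\eps=\eps_0\lambda$ and integrating, we obtain
\[
\frac{\alpha(t_1)}{\alpha(0)}\ge\frac{\eps_0^2Q_p}{64\pi}\log\frac{A(0)}{A(t_1)}
=\frac{\eps_0^2Q_p}{64\pi}\log\frac{\alpha(0)}{\lambda^2\alpha(t_1)} .
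\]
Fix $\lambda=\lambda(p)$ so small that this forces $\alpha(t_1)\ge4\alpha(0)$, and then fix $\eta$. The argument may be started at any time. So, with $c_0:=\eps_0/16$, we have shown that whenever $a(t_0)\le\eta$, there is $t_1>t_0$ such that
\begin{equation}\label{eq:step}
a(t_1)\ge2a(t_0),\qquad A(t_1)\ge\lambda^2A(t_0),\qquad a\ge c_0a(t_0)\ \text{ on }[t_0,t_1].
\end{equation}

Apply \eqref{eq:step} repeatedly, starting from $t_0=0$, until $a(t_k)>\eta$. This takes finitely many steps. On $[t_j,t_{j+1}]$, we have $a\ge c_02^ja(0)$ and $A\ge\lambda^{2(j+1)}A(0)$. Hence, with $\beta:=\log2/\log\lambda^{-2}$,
\[
a(t)\ge\frac{c_0}2\,a(0)\Big(\frac T{T-t}\Big)^\beta\quad\text{for }t\le t_k .
\]
If $a(t)<\eta$ at some $t>t_k$, apply \eqref{eq:step} at the last time before $t$ at which $a=\eta$. The resulting interval contains $t$, because $a\ge2\eta$ at its right endpoint. So $a(t)\ge c_0\eta$, and the first claim follows.

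Finally, suppose that $p<2$ and that $K_0$ is an ellipse. At $t=0$ we have $y=y(0)\sqrt{1-x_1^2}$, so
\[
D_\eps(0)\le2\int_0^1\frac{-y'}{x_1}\,dx_1=\pi y(0)\le\pi\alpha(0)
\]
for every $\eps$. Take $\eps=\eps_0\lambda$. By \eqref{eq:Dmonotone}, $D_\eps$ decreases on $[0,t_1]$, so \eqref{eq:Dbounds} gives $\alpha(t_1)\le8\pi\alpha(0)$ and hence $A(0)/A(t_1)\ge1/(8\pi\lambda^2)$. Since $D_\eps(t_1)\ge0$, integrating \eqref{eq:Dmonotone} yields
\[
\frac{|Q_p|}{8\pi}\Big(\min_{[0,t_1]}\alpha\Big)\log\frac1{8\pi\lambda^2}\le\pi\alpha(0).
\]
As $a(0)\to0$, we may let $\lambda\to0$. Since $a\le\alpha$, this proves the second claim.
\end{proof}

\begin{corollary}
If $p>2$, there is a constant $C=C(p)$ such that every centrally symmetric convex bubble satisfies
\[
B_{1/C}\subset\frac{K_t}{\sqrt{T-t}}\subset B_C
\]
for all $t$ sufficiently close to $T$, where $B_\rho$ is the disc of radius $\rho$ about the origin.
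\end{corollary}

\begin{proof}
Eventually $a(t)\ge c$, which bounds $R(t)^2$ by $2\pi(T-t)/c$. The inradius of $K_t$ is at least $|K_t|/4R(t)$.
\end{proof}

\begin{remark}
For $p=2$, Entov and Etingof \cite{EE} described bubble contraction in terms of the logarithmic potential of $K_0$. In that case every ellipse shrinks homothetically, so the corollary is false, in keeping with $Q_2=0$. For $p\ne2$, McCue and King \cite{MK} studied thin bubbles by linearizing the $p$-Laplace equation in the hodograph plane and solving a Wiener--Hopf problem. Proposition \ref{prop:segment} uses the same classical linearization, but requires only the maximum principle. We know of no earlier rigorous result on the extinction of non-circular bubbles when $p\ne2$.
\end{remark}

\begin{remark}
Theorem \ref{thm:aspect} does not establish the whole of the picture in \cite{MK}. For $p>2$, we have not shown that the rescaled bubbles converge to a disc. For $p<2$, we have not shown that $a(t)\to0$ along a fixed solution. Theorems \ref{thm:flow} and \ref{thm:point} need no symmetry, but the proof of Theorem \ref{thm:aspect} uses it to keep the extinction point at the midpoint of the approximating segment.
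\end{remark}

\begin{thebibliography}{99}

\bibitem{AGHLV} M.~Akman, J.~Gong, J.~Hineman, J.~Lewis and A.~Vogel, \emph{The Brunn--Minkowski inequality and a Minkowski problem for nonlinear capacity}, Mem. Amer. Math. Soc. \textbf{275} (2022).

\bibitem{ALSV} M.~Akman, J.~Lewis, O.~Saari and A.~Vogel, \emph{The Brunn--Minkowski inequality and a Minkowski problem for $\mathcal A$-harmonic Green's function}, Adv. Calc. Var. \textbf{14} (2021), 247--302.

\bibitem{Andrews} B.~Andrews, \emph{Harnack inequalities for evolving hypersurfaces}, Math. Z. \textbf{217} (1994), 179--197.

\bibitem{AJ} G.~Aronsson and U.~Janfalk, \emph{On Hele-Shaw flow of power-law fluids}, European J. Appl. Math. \textbf{3} (1992), 343--366.

\bibitem{Borell} C.~Borell, \emph{Capacitary inequalities of the Brunn--Minkowski type}, Math. Ann. \textbf{263} (1983), 179--184.

\bibitem{BL} T.~Bourni and M.~Langford, \emph{Differential Harnack inequalities via concavity of the arrival time}, arXiv:1912.06623.

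\bibitem{CL} P.~Cardaliaguet and O.~Ley, \emph{Some flows in shape optimization}, Arch. Ration. Mech. Anal. \textbf{183} (2007), 21--58.

\bibitem{Carrillo} J.~Carrillo, \emph{Entropy solutions for nonlinear degenerate problems}, Arch. Ration. Mech. Anal. \textbf{147} (1999), 269--361.

\bibitem{CS} A.~Colesanti and P.~Salani, \emph{The Brunn--Minkowski inequality for $p$-capacity of convex bodies}, Math. Ann. \textbf{327} (2003), 459--479.

\bibitem{EE} V.~M. Entov and P.~I. Etingof, \emph{Bubble contraction in Hele-Shaw cells}, Quart. J. Mech. Appl. Math. \textbf{44} (1991), 507--535.

\bibitem{Hamilton} R.~S. Hamilton, \emph{Harnack estimate for the mean curvature flow}, J. Differential Geom. \textbf{41} (1995), 215--226.

\bibitem{Korevaar} N.~J. Korevaar, \emph{Convexity of level sets for solutions to elliptic ring problems}, Comm. Partial Differential Equations \textbf{15} (1990), 541--556.

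\bibitem{Lewis} J.~L. Lewis, \emph{Capacitary functions in convex rings}, Arch. Rational Mech. Anal. \textbf{66} (1977), 201--224.

\bibitem{LS} M.~Longinetti and P.~Salani, \emph{On the Hessian matrix and Minkowski addition of quasiconvex functions}, J. Math. Pures Appl. \textbf{88} (2007), 276--292.

\bibitem{MK} S.~W. McCue and J.~R. King, \emph{Contracting bubbles in Hele-Shaw cells with a power-law fluid}, Nonlinearity \textbf{24} (2011), 613--641.

\end{thebibliography}

\end{document}
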